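\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{setup}[equation]{Setup}

\renewcommand{\emph}{\textbf}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathscr X}

\begin{document}

\title[Indecomposability over a $p$-adic curve]
{Indecomposability over a $p$-adic curve by means of one cyclic algebra}
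\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brauer group, $p$-adic curves, indecomposable division algebras}
\subjclass[2020]{16K50 (primary), 14F22, 14G20 (secondary)}

\begin{abstract}
  Let $X$ be a curve with good reduction over a $p$-adic field $K$.
  Tengan proved that there is an indecomposable $K(X)$-division algebra
  of period $p^2$ and index $p^3$, provided that $p$ is odd and $K$
  contains the $p^2$-th roots of unity.  We give a short, elementary
  proof by writing down a single cyclic algebra.  The proof needs
  neither proviso, and it yields period $\ell^a$ and index $\ell^b$ for
  every prime $\ell$ whenever $1\le a\le b\le 2a-1$.  The same family of
  algebras gives unramified classes of period $n$ and index $n^2$ on
  suitable $p$-adic curves.  We also give short proofs of Tengan's
  cyclicity theorems for curves with good reduction and for Tate curves.
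\end{abstract}

\maketitle


\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\QQ_p$.  A \emph{$p$-adic
curve} is a smooth, projective, geometrically connected curve $X$ over
$K$.  A central division algebra over its function field $K(X)$ is
\emph{indecomposable} if it is not a tensor product of two central
subalgebras of degree greater than $1$.  This paper is about producing
such algebras with index larger than their period, especially when both
are powers of $p$.

The first indecomposable algebras of unequal period and index are due to
Saltman \cite{Saltman} and to Amitsur, Rowen and Tignol \cite{ART}.
Over $K(X)$, examples of $\ell$-power index with $\ell\ne p$ were found
by Brussel, McKinnie and Tengan \cite{BMT} for curves with good
reduction (see also Chen \cite{Chen}).  Brussel and Tengan \cite{BT}
then treated arbitrary curves, with period $\ell^a$ and index $\ell^b$
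for $1\le a\le b\le 2a-1$.  These papers lift Brauer classes from a
completion of $K(X)$, by methods that require $\ell\ne p$.  The case
$\ell=p$ was taken up by Tengan \cite{Tengan}, who obtained period $p^2$
and index $p^3$ when $X$ has good reduction, $p\ne2$ and
$\mu_{p^2}\subset K$.  His class is a sum of two cyclic classes of
degree $p^2$, and most of the work goes into showing that its index is
at most $p^3$.  For this he lifts an Artin--Schreier--Witt extension by
Sekiguchi--Suwa theory, studies the resulting cover of an integral
model, and applies a Hasse principle derived from Lichtenbaum's duality.

We avoid these steps by starting from an algebra of degree $p^3$.  Let
$K_n$ be the unramified extension of $K$ of degree $n$, with Frobenius
$\sigma$, and let $\pi$ be a uniformizer of $K$.  Let $h(t)$ be a monic
integral polynomial of degree $p$ that is irreducible modulo $\pi$.  Our
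algebra is
$$D=\bigl(K_{p^3}(t)/K(t),\ \sigma,\ \pi^p h(t)\bigr).$$
Its period divides $p^2$ because $\pi^ph$ is a norm from $K_p(t)$.  A
leading-term argument shows that $D$ has index $p^3$ and $D^{\otimes p}$
has index $p^2$, which forces $D$ to be indecomposable.  We then pull
$D$ back along a map $X\to\PP^1$ of degree prime to $p$.  The outcome is
theorem~\ref{thm:indec}, which contains Tengan's existence theorem (with
a different algebra) and removes its hypotheses on $p$ and on roots of
unity.  It also gives the whole range $1\le a\le b\le 2a-1$ for
$\ell=p$, which to our knowledge is new.

The ingredients are classical.  Cyclic algebras whose period is lowered
by a norm condition go back to Brauer \cite{Brauer}, and Rowen
\cite{Rowen} studied them in connection with indecomposability.
Sethuraman \cite{Sethuraman} gave direct, non-generic constructions of
indecomposable algebras over other fields.  The indecomposability
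criterion is Saltman's, and rests on an inequality of Albert
\cite{Albert}.  Detecting the index at the valuation of the special
fiber is the method of \cite{BMT} and \cite{Tengan}, following Brussel
\cite{Brussel}.  Our contribution is the choice of $D$, which leaves
nothing to be lifted and no upper bound on the index to be proved.

The last three sections treat the other results of \cite{Tengan}, and
are not needed for theorem~\ref{thm:indec}.  They concern
\emph{$\ZZ/n$-cyclic} classes, that is, cup products of an element of
$H^1(K(X),\mu_n)$ with one of $H^1(K(X),\ZZ/n)$.  Tengan found a curve
of genus $10$ with a class in $\Br(X)[3]$ that is not $\ZZ/3$-cyclic,
for almost all $p\equiv1\pmod 3$.  Our algebras give non-cyclic classes
for every $K$ and every $n>1$ (theorem~\ref{thm:noncyclic}).  His two
positive results are theorems~\ref{thm:good} and~\ref{thm:tate} below.
We prove them by standard cohomological arguments.  The first proof does
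without Kato's complex and Artin's theorem on the Brauer group of a
model, and the second does without Lichtenbaum's duality.


\section{Notation and setup}

We use the following notation.
\begin{itemize}
\item $R$ is the ring of integers of $K$, $\pi$ is a uniformizer, and
  $k=R/(\pi)$.  A bar over an integral element denotes reduction modulo
  $\pi$.
\item $K_n$ is the unramified extension of $K$ of degree $n$, with ring
  of integers $R_n$, residue field $k_n$ and Frobenius automorphism
  $\sigma$.
\item For a field $F\supset K$ we put $F_n=K_n\otimes_KF$, with $\sigma$
  acting on the first factor.
\item $X$ is a $p$-adic curve over $K$.  It has \emph{good reduction} if
  it is the generic fiber of a smooth projective $R$-scheme $\XX$.  The
  special fiber $C$ of $\XX$ is then a smooth, projective, geometrically
  connected curve over $k$.
\item $w$ is the Gauss valuation of $K(t)$, which assigns to a
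  polynomial the least valuation of its coefficients, and
  $\widehat{K(t)}$ is the completion of $K(t)$ at $w$.
\end{itemize}
Let $F$ be a field with $K(t)\subset F\subset\widehat{K(t)}$.  Its
valuation ring $\OO_F$ has uniformizer $\pi$ and residue field $k(t)$.
Since $R_n\otimes_R\OO_F$ reduces modulo $\pi$ to the field $k_n(t)$, it
is the valuation ring of an unramified field extension $F_n/F$ of degree
$n$.

We write Brauer groups additively, $[A]$ for the class of an algebra
$A$, and $G[n]$ for the $n$-torsion of an abelian group $G$.  Cohomology
is Galois or \'etale cohomology.


\section{Some auxiliary facts}

This section collects the textbook facts that we use, together with
three well-known lemmas whose proofs we include.

\subsection{Cyclic algebras}\label{sec:cyclic}

Let $F\supset K$ be a field such that $F_n$ is a field, and let
$f\in F^\times$.  The cyclic algebra
$$(K_n,f)_F=\bigoplus_{0\le i<n}F_nz^i,\qquad
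z^n=f,\qquad zc=\sigma(c)z\quad(c\in F_n)$$
is central simple of degree $n$ over $F$.  We need the following (see
\cite{Pierce}, \S\S13.4, 14.4 and 15.1).
\begin{enumerate}[(A)]
\item $(K_n,f)_F$ is split if and only if $f$ is a norm from $F_n$.
\item If $d\mid n$, then $d\,[(K_n,f)_F]=[(K_{n/d},f)_F]$.
\item The period of a Brauer class divides its index, and the two have
  the same prime factors.  The index divides the degree of every finite
  splitting field.  For a prime $\ell$, a field extension of finite
  degree prime to $\ell$ preserves the period and the index of a class
  of $\ell$-power period.
\end{enumerate}

\subsection{Two criteria}

The first criterion recognizes division algebras.  By an \emph{order} in
a finite-dimensional algebra over a discretely valued field we mean a
subring that spans the algebra and is a finitely generated module over
the valuation ring.

\begin{lemma}\label{lemma:order}
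  Let $A$ be a finite-dimensional algebra over a discretely valued field
  with uniformizer $\varpi$, and let $\Lambda\subset A$ be an order.
  Suppose that $z\in\Lambda$ satisfies $z\Lambda=\Lambda z$ and
  $z^m\Lambda=\varpi\Lambda$ for some $m\ge1$.  If $\Lambda/z\Lambda$ is
  a division ring, then so is $A$.
\end{lemma}

\begin{proof}
  As $z^m\Lambda=\varpi\Lambda$, the element $z$ is invertible in $A$,
  and the decreasing chain $z^i\Lambda=\Lambda z^i$ ($i\in\ZZ$) has
  union $A$ and intersection $0$.  So any two nonzero elements of $A$
  can be written as $z^iu$ and $u'z^j$ with
  $u,u'\in\Lambda\smallsetminus z\Lambda$.  Since $uu'\notin z\Lambda$,
  their product $z^iuu'z^j$ is nonzero.  A finite-dimensional algebra
  without zero divisors is a division ring.
\end{proof}

The second recognizes indecomposable ones.

\begin{lemma}[Albert, Saltman]\label{lemma:criterion}
  Let $\ell$ be a prime, and let $D$ be a central division algebra of
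  degree $\ell^b$ over a field $F$.  If $\ind(\ell[D])=\ell^{b-1}$, then
  $D$ is indecomposable.
\end{lemma}

\begin{proof}
  We first show that if $\gamma\in\Br(F)$ has index $\ell^i>1$, then
  $\ind(\ell\gamma)\le\ell^{i-1}$.  Take a separable splitting field $L$
  of $\gamma$ of degree $\ell^i$, with Galois closure $M$.  Let $S_0$ be
  a Sylow $\ell$-subgroup of $\Gal(M/L)$, contained in a Sylow
  $\ell$-subgroup $S$ of $\Gal(M/F)$.  Then $[S:S_0]=\ell^i$, so there
  is a subgroup $S_0\subset S_1\subset S$ with $[S_1:S_0]=\ell$.  The
  field $M^{S_0}$ splits $\gamma$ and has degree $\ell$ over $M^{S_1}$.
  Hence $M^{S_1}$ splits $\ell\gamma$.  The $\ell$-part of $[M^{S_1}:F]$
  is $\ell^{i-1}$, which proves the inequality.

  If now $D=D_1\otimes D_2$ with both degrees greater than $1$, then
  $$\ind(\ell[D])\le\ind(\ell[D_1])\cdot\ind(\ell[D_2])\le\ell^{b-2},$$
  contrary to the hypothesis.
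\end{proof}

\subsection{Maps to the projective line}

\begin{lemma}\label{lemma:line}
  Let $\ell$ be a prime.
  \begin{enumerate}[(i)]
  \item If $X$ has good reduction, then it has a closed point of degree
    prime to $\ell$.
  \item If $X$ has a closed point of degree prime to $\ell$, then there
    is a nonconstant $t\in K(X)$ with $[K(X):K(t)]$ prime to $\ell$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By the Weil bound, $C(k_m)\ne\emptyset$ for all large $m$.  Choose
  such an $m$ prime to $\ell$.  Hensel's lemma gives
  $X(K_m)\ne\emptyset$, so $X$ has a closed point of degree dividing
  $m$.

  (ii) Let $P$ be the point, and take $N$ large and prime to $\ell$.  By
  Riemann--Roch there is a function $t$ with polar divisor $NP$.  Then
  $[K(X):K(t)]=N\deg P$.
\end{proof}

\subsection{Ramification}\label{sec:ram}

This subsection is used only in sections~\ref{sec:noncyclic}
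and~\ref{sec:good}; see \cite{CTS}, \S\S1.4 and 3.6.  Let
$\delta\colon K(X)^\times\to H^1(K(X),\mu_n)$ be the Kummer map.  A
discrete valuation $v$ of $K(X)$ whose residue field $\kappa$ has
characteristic not dividing $n$ has a residue map
$\partial_v\colon\Br(K(X))[n]\to H^1(\kappa,\ZZ/n)$.  For a character
$\chi$ unramified at $v$, it satisfies
\begin{equation}\label{eq:residue}
  \partial_v(\delta f\cup\chi)=v(f)\cdot\chi|_\kappa .
\end{equation}
The group $\Br(X)[n]$ is the subgroup of $\Br(K(X))[n]$ on which the
residues at all closed points of $X$ vanish.  Up to sign, the class of
$(K_n,f)_{K(X)}$ is $\delta f\cup\psi_n$, where $\psi_n$ is the
character of $K_n/K$ with $\psi_n(\sigma)=1$.


\section{Indecomposable algebras}\label{sec:indec}

All our examples come from one family.

\begin{setup}\label{setup}
  Let $r\ge1$, and let $h\in R[t]$ be monic of degree $r$ and
  irreducible modulo $\pi$.  A root $\theta$ of $h$ generates $K_r$, so
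  $h$ is the norm of $t-\theta$ from $K_r(t)$ to $K(t)$.  For each
  positive multiple $s$ of $r$, put
  $$D_{r,s}=(K_{rs},\ \pi^rh)_{K(t)}.$$
\end{setup}

\begin{lemma}\label{lemma:key}
  Let $F$ be a field with $K(t)\subset F\subset\widehat{K(t)}$.  Then
  $D=D_{r,s}\otimes_{K(t)}F$ is a division algebra of degree $rs$ and
  period $s$.
\end{lemma}

\begin{proof}
  Put $n=rs$.  By (B), $s[D]$ is the class of $(K_r,\pi^rh)_F$.  It
  vanishes by (A), since $\pi^rh$ is the norm of $\pi(t-\theta)$.  So
  the period $d$ divides $s$.  By (A) and (B) again, $\pi^rh$ is a norm
  from the unramified extension $F_{n/d}$.  Hence $n/d$ divides
  $w(\pi^rh)=r$, which forces $d=s$.

  To prove that $D$ is a division algebra, we apply
  lemma~\ref{lemma:order} twice.  Consider first the cyclic algebra over
  $k_s(t)$ given by
  $$\Delta=\bigoplus_{0\le j<r}k_n(t)\,y^j,\qquad
  y^r=\bar h,\qquad yc=\sigma^s(c)y\quad(c\in k_n(t)).$$
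  Because $r\mid s$, the simple root $\bar\theta$ of $\bar h$ lies in
  $k_s$.  Thus $\OO=k_s[t]_{(t-\bar\theta)}$ is a discrete valuation
  ring with uniformizer $\bar h$ and residue field $k_s$.  Put
  $\OO'=k_n\otimes_{k_s}\OO$.  Then $\Gamma=\bigoplus_{0\le j<r}\OO'y^j$
  is an order in $\Delta$, with
  $$y\Gamma=\Gamma y,\qquad y^r\Gamma=\bar h\Gamma,\qquad
  \Gamma/y\Gamma=\OO'/\bar h\OO'=k_n .$$
  So $\Delta$ is a division algebra.

  Now write $D=\bigoplus_{0\le i<n}F_nz^i$ with $z^n=\pi^rh$, and put
  $y=z^s/\pi$.  This element commutes with $z$, and satisfies $y^r=h$
  and $yc=\sigma^s(c)y$ for $c\in F_n$.  The products $y^jz^i$ with
  $0\le j<r$ and $0\le i<s$ form a basis of $D$ over $F_n$.  Define
  $$B=\bigoplus_{0\le j<r}(R_n\otimes_R\OO_F)\,y^j,\qquad
  \Lambda=\bigoplus_{0\le i<s}Bz^i .$$
  Then $B$ is a ring with $zB=Bz$ and $B/\pi B=\Delta$.  Also $y$ is a
  unit of $B$, since $h$ is a unit of $\OO_F$.  From $z^s=\pi y$ we see
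  that $\Lambda$ is an order in $D$, with
  $$z\Lambda=\Lambda z,\qquad z^s\Lambda=\pi\Lambda,\qquad
  \Lambda/z\Lambda=B/\pi B=\Delta .$$
  So $D$ is a division algebra.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:indec}
  Let $\ell$ be any prime, and let $1\le a\le b\le 2a-1$.  Suppose that
  $X$ has good reduction or, more generally, a closed point of degree
  prime to $\ell$.  Then there is an indecomposable cyclic
  $K(X)$-division algebra of period $\ell^a$ and index $\ell^b$.

  In particular, if $X$ has good reduction, there is an indecomposable
  $K(X)$-division algebra of period $p^2$ and index $p^3$.
\end{theorem}

\begin{proof}
  Put $r=\ell^{b-a}$ and $s=\ell^a$.  The inequality $b\le2a-1$ says
  that $r$ divides $s/\ell$, so $D_{r,s}$ and $D_{r,s/\ell}$ are both
  defined, with the same $h$.  By (B),
  $$\ell\,[D_{r,s}]=[D_{r,s/\ell}].$$
  Lemma~\ref{lemma:key} with $F=K(t)$ shows that $D_{r,s}$ has period
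  $\ell^a$ and index $\ell^b$, and that $\ell[D_{r,s}]$ has index
  $\ell^{b-1}$.  Choose $t\in K(X)$ as in lemma~\ref{lemma:line}.  By
  (C), these three numbers do not change on passing to $K(X)$.  Hence
  $(K_{rs},\pi^rh(t))_{K(X)}$ is a division algebra of the required
  period and index, and it is indecomposable by
  lemma~\ref{lemma:criterion}.
\end{proof}

\begin{example}
  Let $K=\QQ_p$.  The polynomial $t^p-t-1$ is irreducible modulo $p$.
  So for every $p$, including $p=2$, the algebra
  $\bigl(K_{p^3},\ p^p(t^p-t-1)\bigr)_{\QQ_p(t)}$ is an indecomposable
  division algebra of period $p^2$ and index $p^3$.
\end{example}

\begin{remark}
  The class of $D_{r,s}$ is $[(K_s,\pi)]+[(K_{rs},h)]$.  The second
  application of lemma~\ref{lemma:order} above is a direct proof, for
  this class, of Nakayama's index formula (\cite{JW}, theorem~5.15),
  which here reads $\ind D=s\cdot\ind\Delta$.
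\end{remark}


\section{Non-cyclic unramified classes}\label{sec:noncyclic}

A $\ZZ/n$-cyclic class has index dividing $n$, whereas $D_{n,n}$ has
period $n$ and index $n^2$.  We remove the ramification of $D_{n,n}$ by
a cover of $\PP^1$ that keeps its index.  The device of killing
ramification by a cover while controlling the index at a valuation
appears in \cite{CT}.

\begin{theorem}\label{thm:noncyclic}
  For every $K$ and every $n>1$, there are a $p$-adic curve $X$ over $K$
  and a class $\beta\in\Br(X)$ of period $n$ and index $n^2$.  In
  particular, $\beta$ is not $\ZZ/n$-cyclic.
\end{theorem}

\begin{proof}
  Take $r=s=n$ in setup~\ref{setup}.  Choose $e\ge1$ prime to $n$, and
  put
  $$\varepsilon=\pi n^2,\qquad
  \varphi=\frac{h\cdot(1+\varepsilon t^e)}{h+\varepsilon}\in K(t).$$
  The function $\varphi$ has simple zeros at the roots of $h$ and a pole
  of order $e$ at infinity.  Hence $U^n=\varphi$ defines a geometrically
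  connected cover $X\to\PP^1$ of degree $n$, totally ramified over these
  points.  Let $\beta$ be the class of $D_{n,n}$ over $K(X)$.

  By \eqref{eq:residue}, the residue of $\beta$ at a closed point $x$ is
  $\pm v_x(h)\cdot\psi_{n^2}|_{\kappa(x)}$.  Over $h=0$ we have
  $v_x(h)=n$ and $\kappa(x)\supset K_n$, so the residue vanishes.  Over
  infinity $v_x(h)=-n^2$, and elsewhere $v_x(h)=0$.  Thus
  $\beta\in\Br(X)$.

  Finally, $\varphi-1=\varepsilon(t^eh-1)/(h+\varepsilon)$ has Gauss
  valuation greater than $2w(n)$.  By Hensel's lemma, $\varphi$ is an
  $n$-th power in $\widehat{K(t)}$.  So $K(X)$ embeds in
  $\widehat{K(t)}$ over $K(t)$, and lemma~\ref{lemma:key} gives the
  period and index of $\beta$.
\end{proof}

\begin{remark}
  The cover has $2n+e+1$ geometric branch points, all totally ramified,
  so $X$ has genus $(n-1)(2n+e-1)/2$.  For $n=3$, the choices $e=1$ and
  $e=5$ give genus $6$ and genus $10$.
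\end{remark}


\section{Cyclicity under good reduction}\label{sec:good}

Here $X$ has a smooth projective model $\XX$ with special fiber $C$, and
$n$ is prime to $p$.  We use the proper and smooth base change theorems
(\cite{Milne}, VI.2.7 and VI.4.1), and the fact that $\Br(C)=0$ for a
smooth projective curve over a finite field (\cite{Milne}, III.2.22).
By proper base change, restriction from $\XX$ to $C$ is an isomorphism
on cohomology with coefficients in $\ZZ/n$ or $\mu_n$.  We write
$\tilde\chi\in H^1(\XX,\ZZ/n)$ for the lift of $\chi\in H^1(C,\ZZ/n)$.

\begin{theorem}[Tengan]\label{thm:good}
  The residue map along $C$ is an isomorphism
  $\Br(X)[n]\to H^1(C,\ZZ/n)$, with inverse
  $\chi\mapsto\delta\pi\cup\tilde\chi$.  In particular, every class in
  $\Br(X)[n]$ is $\ZZ/n$-cyclic.
\end{theorem}

\begin{proof}
  By \eqref{eq:residue}, the class $\delta\pi\cup\tilde\chi\in\Br(X)[n]$
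  has residue $\chi$ along $C$.  The group $H^1(C,\ZZ/n)$ is finite and
  injects into $H^1(k(C),\ZZ/n)$.  So it suffices to prove that
  $|\Br(X)[n]|\le|H^1(C,\ZZ/n)|$.

  Let $j\colon X\to\XX$ and $i\colon C\to\XX$ be the inclusions.  The
  maximal unramified extension of $K$ has $\mu_n$-cohomology $\mu_n$,
  $\ZZ/n$, $0$ in degrees $0$, $1$, $2$.  Smooth base change along
  $\XX\to\Spec R$ therefore gives $j_*\mu_n=\mu_n$,
  $R^1j_*\mu_n=i_*\ZZ/n$ and $R^2j_*\mu_n=0$.  The Leray spectral
  sequence yields an exact sequence
  $$H^2(\XX,\mu_n)\longrightarrow H^2(X,\mu_n)\longrightarrow
  H^1(C,\ZZ/n).$$
  Its first term is $H^2(C,\mu_n)=\Pic(C)/n$.  By Hensel's lemma, each
  closed point of $C$ is the special fiber of a divisor on $\XX$, so
  this term is generated by classes of line bundles on $\XX$.  These are
  killed by the Kummer surjection $H^2(X,\mu_n)\to\Br(X)[n]$.  Hence
  $\Br(X)[n]$ is a quotient of a subgroup of $H^1(C,\ZZ/n)$.
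\end{proof}


\section{Tate curves}

Let $E$ be a Tate elliptic curve over $K$, with origin $O$.  Tate's
uniformization (\cite{Silverman}, V.3.1) is an exact sequence of Galois
modules
\begin{equation}\label{eq:tate}
  0\to\ZZ\to\overline K^\times\to E(\overline K)\to0 ,
\end{equation}
where $\overline K$ is an algebraic closure of $K$.  Let $\mu(K)$ be the
group of roots of unity in $K$.  We use three facts about local fields
(\cite{Serre}, chapters XIII and XIV; \cite{Neukirch}, II.5.7).  First,
$H^1(K,\ZZ/m)=\Hom(K^\times,\ZZ/m)$.  Second,
$K^\times\cong\ZZ\times\mu(K)\times\ZZ_p^{[K:\QQ_p]}$.  Third, every
extension of $K$ of degree $m$ splits $\Br(K)[m]$.

\begin{theorem}[Tengan]\label{thm:tate}
  If $m$ is prime, or if $m$ is prime to $|\mu(K)|$, then every class in
  $\Br(E)[m]$ is $\ZZ/m$-cyclic.
\end{theorem}

\begin{proof}
  Let $L/K$ be finite.  The Hochschild--Serre spectral sequence and
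  Tsen's theorem embed the cokernel of $\Br(L)\to\Br(E_L)$ in
  $H^1(L,\Pic E_{\overline K})$.  This group is $H^1(L,E(\overline K))$,
  because $\Pic E_{\overline K}=E(\overline K)\oplus\ZZ$.  By
  \eqref{eq:tate} and Hilbert~90, it embeds in turn in
  $H^2(L,\ZZ)=H^1(L,\QQ/\ZZ)$.  We obtain an exact sequence, compatible
  with restriction,
  $$\Br(L)\longrightarrow\Br(E_L)\longrightarrow H^1(L,\QQ/\ZZ).$$

  Let $\beta\in\Br(E)[m]$, and let $\chi\in H^1(K,\QQ/\ZZ)[m]$ be its
  image.  For each prime power $q$ exactly dividing $m$, either
  hypothesis makes $\Hom(K^\times,\ZZ/q)$ a nonzero free $\ZZ/q$-module.
  In such a module every element is a multiple of one of order $q$.  So
  $\chi$ is a multiple of a character of order $m$.  Let $L/K$ be the
  corresponding cyclic extension of degree $m$.  Then $\chi|_L=0$, so
  $\beta_L$ comes from $\Br(L)$, and therefore from its own value
  $\beta(O)_L$ at the origin.  This value vanishes, since
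  $\beta(O)\in\Br(K)[m]$.  Thus $\beta$ is split by the cyclic extension
  $L(E)/K(E)$ of degree $m$, and so it is $\ZZ/m$-cyclic.
\end{proof}

\begin{corollary}
  If $p$ is odd and $E$ is a Tate curve over $\QQ_p$, then every class
  in $\Br(E)[p^r]$ is $\ZZ/p^r$-cyclic, for all $r\ge1$.
\end{corollary}

In \cite{Tengan} this corollary is stated for all $p$.  Since
$|\mu(\QQ_2)|=2$, however, theorem~\ref{thm:tate} covers only $r=1$ when
$p=2$, and we make no claim about the remaining cases.


\end{document}
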